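\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\stirling}[2]{\begin{Bmatrix}#1\\#2\end{Bmatrix}}
\newcommand{\rise}[2]{#1^{\overline{#2}}}

\title[Saturated and linear isometric transfer systems]
{Short proofs for saturated and linear isometric\\ transfer systems on cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

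\begin{document}

\begin{abstract}
Hafeez, Marcus, Ormsby, and Osorno counted the saturated transfer systems on $C_{p^mq^n}$, and showed that those on $C_{pq^n}$ all come from linear isometries operads when $p,q>3$. We give short proofs of both theorems. The count is governed by a difference operator whose eigenvectors are the rising factorials. The realization is given by one explicit formula in balanced base-$p$ digits. That formula works for every cyclic group of order prime to $6$, so it also reproves MacBrough's solution of Rubin's saturation conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. An $N_\infty$ operad, in the sense of A.~Blumberg and M.~Hill \cite{BH}, specifies a supply of norm maps on a commutative $G$-ring spectrum. Its homotopy type is determined by a relation on the subgroups of $G$, its \emph{transfer system} \cite{rubin,BBR}. The transfer systems of linear isometries operads are called \emph{linear isometric}. They are always \emph{saturated} (see Definition~\ref{def:transfer}), but the converse can fail \cite{rubin}. This led U.~Hafeez, P.~Marcus, K.~Ormsby, and A.~Osorno \cite{HMOO} to study two problems for cyclic groups:
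\begin{enumerate}[(1)]
\item count the saturated transfer systems;
\item decide which of them are linear isometric.
\end{enumerate}
We give simpler proofs of their theorems on both problems. For distinct primes $p$ and $q$, write $s(m,n)$ for the number of saturated transfer systems on the cyclic group $C_{p^mq^n}$. Braces denote Stirling numbers of the second kind.

\begin{theorem}[see Theorems~\ref{closed} and~\ref{egf}]\label{A}
If $m,n\ge 0$, then
\[
 s(m,n)=\sum_{j=2}^{m+2}(-1)^{m-j}\stirling{m+1}{j-1}\frac{j!}{2}j^n.
\]
Moreover,
\[
 \sum_{m,n\ge0}s(m,n)\frac{x^my^n}{m!\,n!}=\frac{e^{2x+2y}}{(e^x+e^y-e^{x+y})^3}.
\]
\end{theorem}

\begin{theorem}[see Theorem~\ref{realize}]\label{B}
If $N$ is prime to $6$, then every saturated transfer system on $C_N$ is linear isometric. In particular, this holds for $N=pq^n$ with $p,q>3$ and $n\ge0$.
\end{theorem}

Theorem~\ref{A} is \cite[Theorem 1.1]{HMOO}. The original proof classifies sets of cover relations and obtains a recurrence by collapsing columns of a grid. It then checks a guessed formula by induction, using an auxiliary Stirling identity, and solves a partial differential equation for the generating function. J.~Bose et al.\ \cite{bose} later recovered the formula by quoting D.~Knuth's enumeration of max-closed relations \cite{knuth} and M.~Kaneko's formula for poly-Bernoulli numbers \cite{kaneko}. C.~Kirkpatrick et al.\ \cite{kirk} express $s(m,n)$ through a $2^m\times2^m$ transfer matrix with eigenvalues $2,\dots,m+2$.

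Like these later papers, we pass to join-closed subsets of a grid. We then count them directly. Adding a row acts on a polynomial in one variable by
\[
 P(t)\longmapsto P(t)+t\bigl(P(t+1)-P(t)\bigr),
\]
and this operator multiplies $t(t+1)\cdots(t+k-1)$ by $k+1$. The closed form can be read off at once, and the generating function is a binomial series. The only outside inputs are two textbook formulas for Stirling numbers.

The case $N=pq^n$ of Theorem~\ref{B} is \cite[Theorem 1.2]{HMOO}, proved there by an induction with four cases. J.~Bannwart \cite{bannwart} extended that method to $N=p^mq^n$. The general statement is due to E.~MacBrough \cite[Theorem 3.5]{macbrough}, and it settled J.~Rubin's \emph{saturation conjecture}. MacBrough develops a theory of sub-inductors, diagrams, and tight pairs, and finds a universe by alternating two closure operations until they stabilize. We instead write a universe down and compute its restriction to each subgroup.

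\begin{remark}
Several of our ingredients are borrowed. Proposition~\ref{join} is known: see L.~Bao et al.\ \cite[\S2]{bao}, who credit the first proof to S.~Balchin, MacBrough, and Ormsby. Our argument for it follows MacBrough's treatment of cofibrant subgroups \cite[\S2]{macbrough}. The factor of $2$ in Corollary~\ref{rows} appears in \cite{bose}.

Join-closed subsets of a grid are A.~Postnikov's Le-diagrams \cite{postnikov} of rectangular shape. Our free columns are the ``unrestricted rows'' that S.~Corteel, P.~Hitczenko, and P.~Nadeau use to count permutation tableaux \cite{CH,CN}, where rising factorials also arise. Proposition~\ref{recursion} adapts their counting step to a fixed rectangle.

Finally, lifting characters one prime at a time, compatibly with negation, is the idea behind MacBrough's sub-inductors. His proof suggested our formula, in which padding by zero digits provides the lifts. What we add is the diagonalization as a route to Theorem~\ref{A}, and the explicit index set \eqref{eq:I} with its direct verification.
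\end{remark}

\subsection*{Organization}
Section~\ref{sec:trans} fixes definitions and states the one result about operads that we use. Section~\ref{sec:sat} describes saturated transfer systems by join-closed sets. Sections~\ref{sec:enum} and~\ref{sec:conj}, which are independent of each other, prove Theorems~\ref{A} and~\ref{B}.

\section{Transfer systems and linear isometries operads}\label{sec:trans}

\subsection{Transfer systems}
Fix $N\ge1$ and identify the subgroup $C_d\le C_N$ with the positive divisor $d$ of $N$. Inclusion, intersection, and join become divisibility, $\gcd$, and $\lcm$. Since conjugation is trivial, the usual definition reads as follows.

\begin{definition}\label{def:transfer}
A \emph{transfer system} on $C_N$ is a reflexive and transitive relation $\to$ on the divisors of $N$ such that $d\to e$ implies $d\mid e$, and
\begin{itemize}
\item (restriction) if $d\to e$ and $c\mid e$, then $\gcd(c,d)\to c$.
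\end{itemize}
It is \emph{saturated} if in addition
\begin{itemize}
\item (saturation) if $c\mid d\mid e$ and $c\to e$, then $d\to e$.
\end{itemize}
A divisor $c$ is \emph{cofibrant} if $d\to c$ holds only for $d=c$.
\end{definition}

\subsection{Linear isometries operads}
For $x\in\ZZ$, let $\lambda(x)$ be the plane on which a fixed generator of $C_N$ acts by rotation through $2\pi x/N$.

\begin{definition}
An \emph{index set} is a subset $I\subseteq\ZZ$ with $0\in I$ and $I=-I=I+N\ZZ$. It determines the universe $U_I=\bigoplus_{x\in I}\lambda(x)$. The \emph{linear isometries operad} $\cL(U_I)$ has as its $k$-th space the linear isometries $U_I^{\oplus k}\to U_I$.
\end{definition}

\begin{prop}[{\cite[Proposition 5.15]{rubin}}]\label{criterion}
Let $I$ be an index set and let $d\mid e\mid N$. The transfer system of $\cL(U_I)$ contains $d\to e$ if and only if $I+d\ZZ=I+e\ZZ$.
\end{prop}

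Rubin regards $I$ as a subset of $\ZZ/N\ZZ$ and asks that its image in $\ZZ/e\ZZ$ be invariant under adding $d$. Taking preimages in $\ZZ$ gives the form above.

\section{Saturated transfer systems on cyclic groups}\label{sec:sat}

\subsection{Characterizing saturated transfer systems}
Call a set $X$ of divisors of $N$ \emph{join-closed} if $c,c'\in X$ implies $\lcm(c,c')\in X$; the empty set qualifies. Define
\[
 d\to_Xe\quad\iff\quad d\mid e\text{ and every element of $X$ that divides $e$ also divides $d$.}
\]

\begin{prop}\label{join}
The map $X\mapsto{\to_X}$ is a bijection from join-closed sets containing $1$ to saturated transfer systems on $C_N$.
\end{prop}

\begin{proof}
Reflexivity, transitivity, and saturation of $\to_X$ are immediate. For restriction, let $d\to_Xe$ and $c\mid e$. An element of $X$ dividing $c$ divides $e$, hence $d$, hence $\gcd(c,d)$.

Every element of $X$ is cofibrant for $\to_X$. If $e\notin X$, then the least common multiple $d$ of the elements of $X$ dividing $e$ lies in $X$, so $d\ne e$, and $d\to_Xe$. Thus $X$ is the set of cofibrant divisors of $\to_X$, which proves injectivity.

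Now let $\to$ be a saturated transfer system, and let $X\ni1$ be its set of cofibrant divisors. If $d\to e$ and $c\in X$ divides $e$, then $\gcd(c,d)\to c$, so $c\mid d$. Hence $d\to e$ implies $d\to_Xe$. Taking $e=\lcm(c,c')$ with $c,c'\in X$ forces $d=e$, so $X$ is join-closed. Conversely, suppose $d\to_Xe$, and let $c$ be the smallest integer with $c\to e$. By transitivity $c\in X$. Therefore $c\mid d\mid e$, and saturation gives $d\to e$.
\end{proof}

\subsection{The case of $C_{p^mq^n}$}
Put $[m]=\{0,\dots,m\}$ and call its elements \emph{columns}.

\begin{definition}
A set $S\subseteq[m]$ \emph{blocks} the column $i$ if $i\notin S$ but $i'\in S$ for some $i'<i$. A sequence of subsets of $[m]$ is \emph{admissible} if no term contains a column blocked by an earlier term. A column is \emph{free} for the sequence if no term blocks it.
\end{definition}

\begin{corollary}\label{rows}
There are $2s(m,n)$ admissible sequences of length $n+1$.
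\end{corollary}

\begin{proof}
Adding or removing $1$ does not affect whether a set is join-closed. By Proposition~\ref{join}, there are thus $2s(m,n)$ join-closed sets of divisors of $p^mq^n$. Describe an arbitrary set $X$ of divisors by its rows $X_j=\{i\mid p^iq^j\in X\}$. An incomparable pair of divisors has the form $p^iq^j$, $p^{i'}q^{j'}$ with $i'<i$ and $j<j'$, and its join is $p^iq^{j'}$. So $X$ fails to be join-closed exactly when some $i\in X_j$ is blocked by a row $X_{j'}$ with $j'>j$. In other words, $X$ is join-closed if and only if $(X_n,\dots,X_0)$ is admissible.
\end{proof}

\section{Counting saturated transfer systems on $C_{p^mq^n}$}\label{sec:enum}

\subsection{Recursive formula}
Fix $m\geq 0$. Give an admissible sequence with $k$ free columns the weight $t^k$, and let $P_\ell(t)$ be the total weight of the admissible sequences of length $\ell$. Then $P_0(t)=t^{m+1}$, and $P_{n+1}(1)=2s(m,n)$ by Corollary~\ref{rows}. Define a linear operator $D$ on polynomials by
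\[
 (DP)(t)=P(t)+t\bigl(P(t+1)-P(t)\bigr).
\]

\begin{prop}\label{recursion}
We have $P_{\ell+1}=DP_\ell$ for every $\ell\ge0$.
\end{prop}

\begin{proof}
An admissible sequence with $k$ free columns is extended by choosing any subset $S$ of those columns. If $S$ is empty, all $k$ stay free. If $\min S$ is the $a$-th smallest free column, then the first $a$ stay free, and each of the other $k-a$ stays free exactly when it belongs to $S$. Summing a geometric progression, the extensions have total weight
\[
 t^k+\sum_{a=1}^kt^a(t+1)^{k-a}=t^k+t\bigl((t+1)^k-t^k\bigr)=Dt^k.\qedhere
\]
\end{proof}

\begin{remark}
Expanding $Dt^{m+1}$ by the binomial theorem, applying $D^{n+1}$, and setting $t=1$ recovers the recurrence $s(m,n+1)=s(m,n)+\sum_{k=0}^m\binom{m+1}{k}s(k,n)$ of \cite[\S4.1]{HMOO}. We will not need it.
\end{remark}

\subsection{Closed form}
We use the standard formulas \cite[(1.94d), (1.94b)]{stanley}
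\begin{equation}\label{eq:stirling}
 t^\ell=\sum_{k=0}^\ell\stirling{\ell}{k}t(t-1)\cdots(t-k+1),
 \qquad
 \sum_{\ell\ge0}\stirling{\ell}{k}\frac{x^\ell}{\ell!}=\frac{(e^x-1)^k}{k!}.
\end{equation}

\begin{theorem}\label{closed}
If $m,n\ge0$, then
\[
 s(m,n)=\sum_{j=2}^{m+2}(-1)^{m-j}\stirling{m+1}{j-1}\frac{j!}{2}j^n.
\]
\end{theorem}

\begin{proof}
Let $\rise{t}{k}=t(t+1)\cdots(t+k-1)$. Since $t\,\rise{(t+1)}{k}=(t+k)\,\rise{t}{k}$, we have
\[
 D\,\rise{t}{k}=(k+1)\,\rise{t}{k}.
\]
Replacing $t$ by $-t$ in the first formula of \eqref{eq:stirling} expands $P_0$ in these eigenvectors:
\[
 P_0(t)=t^{m+1}=\sum_{k=1}^{m+1}(-1)^{m+1-k}\stirling{m+1}{k}\rise{t}{k}.
\]
Apply $D^{n+1}$ and set $t=1$. By Proposition~\ref{recursion},
\[
 2s(m,n)=P_{n+1}(1)=\sum_{k=1}^{m+1}(-1)^{m+1-k}\stirling{m+1}{k}(k+1)^{n+1}k!.
\]
This is the stated formula, with $j=k+1$.
\end{proof}

\begin{example}
For $m=1$ we have $P_0=t(t+1)-t$, so $P_{n+1}=3^{n+1}t(t+1)-2^{n+1}t$. Hence $s(1,n)=3^{n+1}-2^n$, with first values $2,7,23,73$.
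\end{example}

\subsection{Exponential generating function}

\begin{theorem}\label{egf}
As formal power series,
\[
 \sum_{m,n\ge0}s(m,n)\frac{x^my^n}{m!\,n!}=\frac{e^{2x+2y}}{(e^x+e^y-e^{x+y})^3}.
\]
\end{theorem}

\begin{proof}
In the second formula of \eqref{eq:stirling}, take $k=j-1\geq 1$, replace $x$ by $-x$, and differentiate. This gives
\[
 \sum_{m\ge0}(-1)^{m-j}\stirling{m+1}{j-1}\frac{x^m}{m!}=\frac{e^{-x}(1-e^{-x})^{j-2}}{(j-2)!}.
\]
By Theorem~\ref{closed}, the generating function is therefore
\[
 \sum_{j\ge2}\binom j2e^{-x}(1-e^{-x})^{j-2}e^{jy}
 =\frac{e^{2y-x}}{\bigl(1-e^y(1-e^{-x})\bigr)^3}.
\]
Here we used the binomial series $\sum_{j\ge2}\binom j2z^{j-2}=(1-z)^{-3}$ at $z=e^y(1-e^{-x})$, which has no constant term. Multiply the numerator and denominator by $e^{3x}$ to finish.
\end{proof}

\section{Saturation conjecture for cyclic groups}\label{sec:conj}

Let $N$ be prime to $6$. We define our index sets using digits indexed by the prime powers $r>1$ that divide $N$.

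\begin{construction}
For an odd prime $p$, every integer $x$ has a unique finite \emph{balanced expansion}
\[
 x=\delta_p(x)+\delta_{p^2}(x)\,p+\delta_{p^3}(x)\,p^2+\cdots
\]
with integer digits of absolute value at most $(p-1)/2$. Negating $x$ negates every digit, and strings of the first $a$ digits correspond bijectively to residues modulo $p^a$. By the Chinese remainder theorem:
\begin{enumerate}[(i)]
\item for $e\mid N$, two integers are congruent modulo $e$ if and only if they have the same digit $\delta_r$ for every prime power $r\mid e$;
\item the digits $\delta_r$ at the prime powers $r\mid N$ may be prescribed independently.
\end{enumerate}
For $c\mid N$, write $c=r_1\cdots r_k$, where the \emph{primary factors} $r_i>1$ are powers of distinct primes, and put
\[
 w_c(x)=\delta_{r_1}(x)\cdots\delta_{r_k}(x).
\]
In particular, $w_1(x)=1$. By (i), $w_c(x)$ depends only on $x$ modulo $c$.
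\end{construction}

By Proposition~\ref{join}, every saturated transfer system has the form $\to_X$. The next result therefore proves Theorem~\ref{B}.

\begin{theorem}\label{realize}
Let $N$ be prime to $6$, and let $X$ be a join-closed set of divisors of $N$ containing $1$. Then
\begin{equation}\label{eq:I}
 I=\{x\in\ZZ : |w_c(x)|\le1\text{ for all }c\in X\}
\end{equation}
is an index set, and the transfer system of $\cL(U_I)$ is $\to_X$.
\end{theorem}

\begin{proof}
Each function $|w_c|$ is even, is $N$-periodic, and is at most $1$ at $0$. So $I$ is an index set. We claim that for every $e\mid N$,
\begin{equation}\label{eq:restrict}
 I+e\ZZ=\{x\in\ZZ : |w_c(x)|\le1\text{ for all $c\in X$ dividing $e$}\}.
\end{equation}
The right side contains $I$ and is $e$-periodic, so it contains the left side. Given $x$ in the right side, use (ii) to choose $x'$ with the same digits as $x$ at the prime powers dividing $e$, and with digit $0$ at the other prime powers dividing $N$. Then $x'\equiv x\pmod e$ by (i). Let $c\in X$. If $c\mid e$, then $w_c(x')=w_c(x)$. If $c\nmid e$, then some primary factor of $c$ does not divide $e$, so $w_c(x')=0$. Hence $x'\in I$, which proves \eqref{eq:restrict}.

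Now let $d\mid e\mid N$. If $d\to_Xe$, then $d$ and $e$ have the same divisors in $X$, so $I+d\ZZ=I+e\ZZ$ by \eqref{eq:restrict}. Otherwise some $c\in X$ divides $e$ but not $d$, and some primary factor $r$ of $c$ does not divide $d$. Choose $x$ with digit $2$ at $r$ and digit $1$ at every other prime power dividing $N$. This is possible because all primes dividing $N$ are at least $5$. Then $w_b(x)=1$ for every $b\mid d$, while $w_c(x)=2$. By \eqref{eq:restrict}, $x$ lies in $I+d\ZZ$ but not in $I+e\ZZ$. Proposition~\ref{criterion} completes the proof.
\end{proof}

\begin{example}
Let $N=35$ and $X=\{1,35\}$. Modulo $35$, the set $I$ consists of the multiples of $5$, the multiples of $7$, and $\pm1,\pm6$. It meets every residue class modulo $5$ and modulo $7$, but it omits $2$. The nonidentity transfers of $\cL(U_I)$ are thus $1\to5$ and $1\to7$.
\end{example}

\begin{remark}
For $N=pq^n$, the statement proved in \cite[\S5]{HMOO} also asks that the index set contain a multiple of $q^n$ that is nonzero modulo $N$. The set \eqref{eq:I} does. Indeed, if $x\equiv1\pmod p$ and $x\equiv0\pmod{q^n}$, then $\delta_r(x)\in\{0,1\}$ for all prime powers $r\mid N$, so $x\in I$.
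\end{remark}

\end{document}
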